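\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Failure of quasilocality for the invariant measure\\ of oriented site percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Stavskaya's probabilistic cellular automaton on $\Z^d$, that is, oriented site
percolation in $d+1$ dimensions read as a Markov chain, with death probability $\eps$. We prove
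that for every $d\ge2$ and all small $\eps$ its upper invariant measure is \emph{not
quasilocal}. Every half-space with a totally irrational normal is a point of essential
discontinuity. Given such a configuration in an arbitrarily large box, one exterior condition
makes the origin vacant with probability less than $3\eps$. Another makes it vacant with a
probability that is bounded below uniformly in $\eps$.

For automata with one-sided noise, the non-Gibbsianness result of Fern\'andez and
Toom~\cite{FT} concerns the lack of uniform non-nullness, and does not decide whether conditional
probabilities are continuous. We obtain a discontinuity by comparing two kinds of history that
end in the same pattern. The main tools are a rigidity estimate and an entropic repulsion estimate
for the space-time surface along which the population dies out.
\end{abstract}

\section{Introduction and main results}
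\label{S1}

The problem is described in Section~\ref{S1.1}, and the answer is outlined in
Section~\ref{S1.2}. Section~\ref{S1.3} defines the automaton and its bad configurations.
Section~\ref{S1.4} contains two propositions about histories that end in extinction, and
Section~\ref{S1.5} contains the main theorem. The propositions are proved in Section~\ref{S2} and
the theorem in Section~\ref{S3}.

\subsection{Background and motivation}
\label{S1.1}

A random field with finitely many spin values is Gibbs when its conditional probabilities have two
properties~\cite{Ko}. They must be bounded away from zero (\emph{uniform non-nullness}), and they
must be continuous in the conditioning (\emph{quasilocality}). The second property says that the
field can be described locally: what is observed far away matters little once the surroundings
are known.

Stationary measures of probabilistic cellular automata are Gibbs at high noise (Lebowitz, Maes and
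Speer~\cite{LMS}). Lebowitz and Schonmann~\cite{LS} argued that non-equilibrium stationary
measures should in general fail to be Gibbs, and should even fail to be quasilocal; see van Enter,
Fern\'andez and Sokal~\cite[Section 4.5.4]{EFS}. Non-Gibbsianness is known for the voter
model~\cite{LS} and for a class of automata with one-sided noise (Fern\'andez and
Toom~\cite{FT}). In both cases large unanimous regions are too likely. This contradicts uniform
non-nullness, but it does not address continuity.

The basic example of a non-ergodic automaton is Stavskaya's model, whose space-time picture is
oriented site percolation (see G\'acs~\cite{Ga} for its history). In one space dimension Toom
showed that the non-trivial invariant measure is not Markov (see~\cite{Ga}), and Depoorter and
Maes~\cite{DM} showed that it is weakly Gibbs. For oriented percolation and the contact process,
conditioning on \emph{vacant} sites can be handled with correlation inequalities (van den Berg,
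H\"aggstr\"om and Kahn~\cite{BHK}, Liggett and Steif~\cite{LiSt}). Quasilocality concerns
arbitrary patterns of vacant and occupied sites, to which these inequalities do not apply. We know
of no earlier result that decides it for $d\ge2$. The present paper settles the question in the
negative, at low noise, in all these dimensions.

Several ideas in the proof are classical. That a discontinuity appears when distant conditioning
selects the state of a hidden earlier layer goes back to~\cite{EFS} and to van Enter,
Fern\'andez, den Hollander and Redig~\cite{EFHR}. Our rigidity estimate adapts Dobrushin's
method of walls and ceilings~\cite{Do}, which Gielis and Grimmett~\cite{GG} carried over to
unoriented percolation. Entropic repulsion of a rigid surface, driven by thin spikes, is due to
Bricmont, El Mellouki and Fr\"ohlich~\cite{BEF}. Repulsion of an interface is also behind the
non-Gibbsianness of Schonmann's projection of the Ising model~\cite{Sc,EFS}.

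\subsection{Preview of the main results}
\label{S1.2}

The following picture is only a guide and is not used in the proofs. If a large region is vacant
at time $0$, then the population in it was killed along some surface in space-time. At low noise
and for $d\ge2$ this surface is rigid. It also retreats into the past as the region grows, because
there it has more room to fluctuate. An occupied island inside the vacant region therefore has two
possible histories.
\begin{enumerate}
\item If the vacant region around the island is thin, then the killing took place at the last
moment, and the island is a part that was spared. Each site added to the island saves one death and
gains a factor of order $1/\eps$.
\item If the vacant region is huge, then the killing took place long ago, and the island descends
from a few survivors. The deaths have already been paid for, so an added site gains at most a
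bounded factor.
\end{enumerate}
Both situations can look the same in an arbitrarily large window at the edge of the island. The
conditional probabilities there are therefore discontinuous.

\subsection{The model}
\label{S1.3}

\subsubsection{Dynamics and invariant measure}

Fix $d\ge2$, let $e_1,\dots,e_d$ be the unit vectors of $\Z^d$, and fix a set $\cN$ with
\begin{equation}
\label{N}
\{0,e_1,\dots,e_d\}\subseteq\cN\subseteq\{-1,0,1\}^d .
\end{equation}
Elements of $\Z^d\times\Z$ are called \emph{sites}, and elements of $\Z^d$ are called
\emph{columns}. The \emph{children} of $(x,t)$ are the sites $(x+a,t+1)$ with $a\in\cN$, and
$(x,t)$ is a \emph{parent} of each of them. A forward path goes from parent to child, and a
backward path from child to parent. Paths include their starting site. The smallest choice
in~\eqref{N} gives the usual oriented lattice $\Z^{d+1}$. The choice
$\{0,\pm e_1,\dots,\pm e_d\}$ gives the symmetric nearest-neighbour automaton.

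Under $\PP$, sites are independently \emph{closed} with probability $\eps\in(0,\frac12]$ and
\emph{open} otherwise. A site is \emph{alive} if an infinite backward path of open sites starts
from it. Let $\zeta_t$ be the set of $x$ for which $(x,t)$ is alive. Then $\zeta_{t+1}$ is
obtained from $\zeta_t+\cN$ by deleting each point independently with probability $\eps$. The
chain $(\zeta_t)_{t\in\Z}$ is stationary, and the law $\nu$ of $\zeta_0$ is its \emph{upper
invariant measure}. This measure is translation invariant.

For finite $\Lambda\subset\Z^d$ and $S\subseteq\Lambda$, put
$\nu_\Lambda(S):=\PP(\zeta_0\cap\Lambda=S)$. Conditioning on the previous time gives
\begin{equation}
\label{onestep}
\nu_\Lambda(S)=\EE\Big[\one\{S\subseteq Y\}\,(1-\eps)^{|S|}\,\eps^{|Y\cap\Lambda|-|S|}\Big],
\qquad Y:=\zeta_{-1}+\cN .
\end{equation}
By Harris' inequality, all these numbers are positive as soon as $\PP(0\in\zeta_0)>0$.

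\subsubsection{Bad configurations}

We write $|x|$ for the $\ell^\infty$-norm and $\Delta_m:=\{x\in\Z^d\colon|x|\le m\}$. For
$\xi\subseteq\Z^d\setminus\{0\}$, let $\overline g_m(\xi)$ and $\underline g_m(\xi)$ be the
supremum and the infimum of the \emph{odds}
\begin{equation}
\label{odds}
\frac{\nu_\Lambda(S\cup\{0\})}{\nu_\Lambda(S)}
\end{equation}
over all finite $\Lambda\supseteq\Delta_m$ and all $S\subseteq\Lambda$ with
$S\cap\Delta_m=\xi\cap\Delta_m$. By~\eqref{onestep} the odds never exceed $(1-\eps)/\eps$.

\begin{definition}
{\rm (a)} The configuration $\xi$ is bad for $\nu$ if
$\lim_{m\to\infty}\underline g_m(\xi)<\lim_{m\to\infty}\overline g_m(\xi)$.\\
{\rm (b)} The measure $\nu$ is quasilocal if its conditional probabilities in finite sets, given
the configuration outside, have versions that are continuous in the product topology.
\end{definition}

The probability of $\{0\in\zeta_0\}$ given the pattern on $\Lambda\setminus\{0\}$ is the average,
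over the corresponding cylinder, of any version of
$\PP(0\in\zeta_0\mid\zeta_0\setminus\{0\})$. Hence no version is continuous at a bad
configuration.

\subsection{Histories that end in extinction}
\label{S1.4}

Let $\Lambda\subset\Z^d$ be finite. Declare all sites of $\Lambda^c\times\{0\}$ closed and leave
the other sites unchanged. The words \emph{$\Lambda$-open}, \emph{$\Lambda$-closed} and
\emph{$\Lambda$-alive} refer to this modified configuration. At negative times, $\Lambda$-alive is
the same as alive. Define
\[
\cF_\Lambda:=\{\text{only finitely many $\Lambda$-alive sites have } t\ge0\},
\qquad
\tau(x):=\sup\{t\colon(x,t)\text{ is $\Lambda$-alive}\}.
\]
Thus $\cF_\Lambda$ is the event that the offspring of $\zeta_0\cap\Lambda$ dies out. It contains
the event $\{\zeta_0\cap\Lambda=\emptyset\}$.

The first proposition says that the extinction surface is rigid.

\begin{proposition}
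\label{rigid}
There are $C\ge1$ and $\eps_1\in(0,1/C)$, depending only on $d$, such that the following hold for
$\eps\le\eps_1$.
\begin{itemize}
\item[\rm(i)] $\PP(\cF_\Lambda)\le(2\eps)^{|\Lambda|}$ for every finite $\Lambda$. In particular,
$\PP(0\in\zeta_0)\ge1-2\eps$.
\item[\rm(ii)] If $\Lambda$ is a cube, then $\PP(|\tau(x)|>H\mid\cF_\Lambda)\le2e^{-H}$ for all
$x\in\Lambda$ and all integers $H\ge1$.
\item[\rm(iii)] Let $\Lambda$ be a cube, $Q\subseteq\Lambda$, and $k\ge1$ an integer. Suppose that
$Q$ is covered by disjoint segments
\[
L_j=\{x_j,x_j+e_1,\dots,y_j\}\subseteq\Lambda ,
\]
each containing at least one and at most $k$ points of $Q$. Then
\[
\PP\big(\zeta_0\cap\Lambda=\emptyset,\ Q\subseteq Y,\ \tau(y_j)<-k\text{ for all }j\big)
\le(C\eps)^{|Q|}\,\PP(\cF_\Lambda).
\]
\end{itemize}
\end{proposition}

The second says that a surface which has to stay in the past avoids the recent past.

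\begin{proposition}
\label{repel}
Let $\Lambda$ be finite, $k\ge1$ an integer, and $\delta:=\eps^{(|\cN|+1)(k+1)}$. Let $R$ be the
number of $x\in\Lambda$ with $\tau(x)\ge-k$. Then
\[
\EE\big[\one\{\zeta_0\cap\Lambda=\emptyset\}\,(1+\delta)^{R}\big]\le\PP(\cF_\Lambda).
\]
\end{proposition}

\subsection{Main results}
\label{S1.5}

Call $u\in\R^d$ \emph{totally irrational} if $u\cdot y\ne0$ for all $y\in\Z^d\setminus\{0\}$, and
put $\xi_u:=\{y\in\Z^d\colon u\cdot y<0\}$.

\begin{theorem}
\label{main}
Let $d\ge2$ and let $\cN$ satisfy~\eqref{N}. There are $K<\infty$ and $\eps_0\in(0,1/(3K))$,
depending only on $d$, such that for all $\eps\le\eps_0$, all totally irrational $u$ and all
$m\ge1$,
\[
{\rm(i)}\quad\overline g_m(\xi_u)\ge\frac1{3\eps},
\qquad\qquad
{\rm(ii)}\quad\underline g_m(\xi_u)\le K .
\]
\end{theorem}

Since $K<1/(3\eps)$, the next statement follows at once.

\begin{corollary}
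For $d\ge2$ and $0<\eps\le\eps_0$, every $\xi_u$ with $u$ totally irrational is bad. Hence the
upper invariant measure is not quasilocal.
\end{corollary}

\noindent{\bf Remark.} The restriction to small $\eps$ enters through Proposition~\ref{rigid}. We
make no claim for $\eps$ close to the critical value, for bond percolation, or for the
continuous-time contact process. In those cases the extinction surface need not be rigid.

\section{Proof of Propositions~\ref{rigid} and~\ref{repel}}
\label{S2}

Section~\ref{S2.1} represents $\cF_\Lambda$ by a surface of closed sites, and Section~\ref{S2.2}
decomposes this surface into walls. The two propositions are proved in Sections~\ref{S2.3}
and~\ref{S2.4}. Throughout, $\Lambda$ is a fixed finite set.

Two points of $\Z^d$, or of $\Z^{d+1}$, are \emph{adjacent} if their $\ell^\infty$-distance is
$1$. Connectedness always refers to this adjacency. The \emph{outer boundary} of a set $V$ consists
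of the points outside $V$ that are adjacent to $V$. We need the following known fact (see
Tim\'ar~\cite{Ti}), whose short proof we recall.

\begin{lemma}
\label{topo}
If $V$ and its complement are connected, then so is the outer boundary of $V$.
\end{lemma}

\begin{proof}
Suppose that the outer boundary splits into two non-empty, non-adjacent parts. Let $F$ be the set
of edges between $V$ and the first part. Every triangle contains an even number of edges of $F$.
Triangles generate all cycles modulo $2$, so every cycle does too. But, by connectedness, some
cycle passes between $V$ and its complement exactly twice, once through each part. This is a
contradiction.
\end{proof}

\subsection{Enclosures}
\label{S2.1}

An \emph{enclosure} is a set $\cA$ of sites that differs from $\{t<0\}$ in finitely many sites. Its
\emph{front} $\Gamma$ is the set of sites outside $\cA$ that have a parent in $\cA$. We call $\cA$
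\emph{sealed} if all sites of $\Gamma$ are $\Lambda$-closed, and \emph{regular} if $\cA$ and its
complement are connected.

A $\Lambda$-open path that comes from $t=-\infty$ cannot leave a sealed enclosure. So a sealed
enclosure contains all $\Lambda$-alive sites, and its existence implies $\cF_\Lambda$. The converse
holds in a stronger form.

\begin{lemma}
\label{exist}
On $\cF_\Lambda$ there is a regular sealed enclosure whose highest site in column $x$ is
$(x,\tau(x))$, for every $x\in\Lambda$ with $\tau(x)>-\infty$.
\end{lemma}

\begin{proof}
Let $\cA_1$ be the union of $\{t<0\}$ and the $\Lambda$-alive sites. On $\cF_\Lambda$ it is an
enclosure. Let $X_0$ consist of
\begin{itemize}
\item the sites of the front of $\cA_1$ that are not in $\Lambda^c\times\{0\}$, and
\item the sites $(x,t)$ with $x\in\Lambda$ and $-\infty<\tau(x)<t<0$.
\end{itemize}
This is a finite set, and none of its sites is $\Lambda$-alive. Let $X$ be the smallest set that
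contains $X_0$ and all parents of its own $\Lambda$-open sites. No site of $X$ is $\Lambda$-alive,
and $X$ is finite by K\"onig's lemma.

Put $\cA_0:=\cA_1\setminus X$. A site in the front of $\cA_0$ lies in $\Lambda^c\times\{0\}$ or in
$X$. In the second case it has a parent outside $X$, so it is $\Lambda$-closed. Hence $\cA_0$ is a
sealed enclosure, and it has the required highest sites.

To achieve regularity, let $\cB$ be the set of sites that start an infinite forward path avoiding
$\cA_0$. Let $\cA$ be the set of sites that start an infinite backward path avoiding $\cB$. Using
vertical paths, we see that $\cA$ is an enclosure.

Suppose that $w\notin\cA$ has a parent $w'\in\cA$. Then $w\in\cB$, and so $w\notin\cA_0$. Since
$w'\notin\cB$, we must have $w'\in\cA_0$. Thus $w$ is in the front of $\cA_0$, and $\cA$ is sealed.
All sites above the highest site of $\cA_0$ in a column belong to $\cB$, and $\cA$ contains the
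$\Lambda$-alive sites. So $\cA$ has the required highest sites.

Each site of $\cA$ is joined within $\cA$ to the distant past, so $\cA$ is connected. From a site
outside $\cA$, the vertical backward path meets $\cB$, and it stays outside $\cA$ until it does.
From there a path in $\cB$ leads to the distant future. So the complement of $\cA$ is connected.
\end{proof}

For an enclosure, put $\cA_x:=\{t\colon(x,t)\in\cA\}$ and $\Gamma_x:=\{t\colon(x,t)\in\Gamma\}$.
Define the \emph{level} and the \emph{excess} of column $x$ by
\[
\lambda(x):=\big|\cA_x\cap[0,\infty)\big|-\big|(-\infty,-1]\setminus\cA_x\big|,
\qquad
\kappa(x):=\begin{cases}|\Gamma_x|-1,&x\in\Lambda,\\ |\Gamma_x\setminus\{0\}|,&x\notin\Lambda,\end{cases}
\]
where intervals are taken in $\Z$. We write $\kappa(V)=\sum_{x\in V}\kappa(x)$, and similarly for
other functions.

Since $0\in\cN$, each maximal interval of $\cA_x$ is followed by a point of $\Gamma_x$. Hence
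$1\le|\Gamma_x|\le1+\kappa(x)$, and
\begin{equation}
\label{simple}
\kappa(x)=0\quad\Longrightarrow\quad
\cA_x=(-\infty,\lambda(x)-1],\quad\Gamma_x=\{\lambda(x)\},\quad
\text{and }\lambda(x)=0\text{ if }x\notin\Lambda .
\end{equation}
Since $e_i\in\cN$, we have $\cA_x+1\subseteq\cA_{x+e_i}\cup\Gamma_{x+e_i}$. Counting points gives
\begin{equation}
\label{descent}
\lambda(x)-\lambda(x+e_i)\le\kappa(x+e_i).
\end{equation}

\subsection{Walls}
\label{S2.2}

Fix a regular enclosure $\cA$. A column $x$ is \emph{flat} if $\kappa(y)=0$ and
$\lambda(y)=\lambda(x)$ whenever $|y-x|\le1$. Only finitely many columns are not flat, and their
connected components are called \emph{walls}. The outer boundary of a wall consists of flat
columns. The level is constant on any connected set of flat columns.

The \emph{hull} of a wall $W$ is the complement of the unbounded component of $\Z^d\setminus W$.
This component is unique because $d\ge2$. The hulls of two walls are either nested, or disjoint
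and non-adjacent. By Lemma~\ref{topo}, the outer boundary of a hull is a connected set of flat
columns, so it has constant level.

Now fix a finite set $Z\subseteq\Lambda$ of \emph{marked} columns. Let $B=B(\cA,Z)$ be the union of
the walls whose hull contains a marked column.

\begin{lemma}
\label{levels}
For every component $D$ of $\Z^d\setminus B$ there is an integer $\lambda_D$ such that each column
of $D$ that is marked or adjacent to $B$ is flat and has level $\lambda_D$. The unbounded component
has $\lambda_D=0$. If $\Lambda$ is a cube, then $\lambda_D=0$ whenever $D\not\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Call a wall \emph{idle} if it is not contained in $B$. Call a column \emph{exposed} if it lies
neither in $B$ nor in the hull of an idle wall. Exposed columns are flat.

Marked columns outside $B$ are exposed by definition. Columns outside $B$ that are adjacent to a
wall $W\subseteq B$ are exposed as well. Indeed, if such a column were in the hull of an idle wall
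$W'$, then it would lie, together with $W$, in a bounded component of $\Z^d\setminus W'$. The hull
of $W'$ would then contain the hull of $W$, and hence a marked column.

Consider a path in $D$ between two exposed columns. It enters and leaves each maximal hull of an
idle wall through the outer boundary of that hull, where the level is constant. Away from these
hulls it runs through flat columns. So all exposed columns of $D$ have the same level $\lambda_D$.
Distant columns are exposed and have level $0$.

Finally, let $\Lambda$ be a cube and $x\in D\setminus\Lambda$. Follow a coordinate ray from $x$
that avoids $\Lambda$. If it never meets $B$, then $D$ is unbounded. Otherwise the column just
before its first visit to $B$ is flat, has level $\lambda_D$ and lies outside $\Lambda$. Then
$\lambda_D=0$ by~\eqref{simple}.
\end{proof}

Define $\tilde\lambda:=\lambda$ on $B$ and $\tilde\lambda:=\lambda_D$ on each component $D$. This
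function has finite support, and it agrees with $\lambda$ on $Z$ and on the outer boundary of $B$.
By~\eqref{descent},
\begin{equation}
\label{descent2}
\tilde\lambda(x)-\tilde\lambda(x+e_i)\le\kappa(x+e_i)\,\one\{x+e_i\in B\}
\qquad\text{for all }x\text{ and }i .
\end{equation}

Let $\Sigma\subset\Z^{d+1}$ be the outer boundary of $\cA$. It contains $\Gamma$. In a flat column
$x$ its only site is $(x,\lambda(x))$. For a wall $W$, let $W^+$ be the union of $W$ and its outer
boundary, and put $\Sigma_W:=\Sigma\cap(W^+\times\Z)$.

\begin{lemma}
\label{size}
Each $\Sigma_W$ is connected. Moreover, there is $C_0=C_0(d)$ such that
\[
\sum_{W\subseteq B}|\Sigma_W|\le C_0\,\kappa(B).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{topo}, $\Sigma$ is connected. Take a path in $\Sigma$ between two sites of
$\Sigma_W$. Each excursion outside $W^+\times\Z$ stays over one component $D'$ of
$\Z^d\setminus W$, and it begins and ends over $D'\cap W^+$. By Lemma~\ref{topo}, applied to
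$\Z^d\setminus D'$, the set $D'\cap W^+$ is connected. It consists of flat columns, so the part of
$\Sigma$ over it is connected, and the excursion can be replaced by a path in $\Sigma_W$. This
proves the first claim.

For the second claim, put
\[
s(x):=\kappa(x)+\sum_{i=1}^d|\lambda(x)-\lambda(x+e_i)| .
\]
This function vanishes on flat columns. Every column that is not flat lies within distance $1$ of
a column with $s\ge1$. Hence $|W^+|\le9^d s(W)$.

Call two sites at Euclidean distance $1$ a \emph{crossing pair} if exactly one of them is in
$\cA$. Column $y$ contains at most $2|\Gamma_y|$ crossing pairs. Next let $y'=y+e_i$. If
$t\in\cA_y\setminus\cA_{y'}$, then $t+1$ is either in $\Gamma_{y'}$ or is the lowest point of a
maximal interval of $\cA_{y'}$. So $|\cA_y\setminus\cA_{y'}|\le2|\Gamma_{y'}|$. Also
\[
|\cA_{y'}\setminus\cA_y|=|\cA_y\setminus\cA_{y'}|+\lambda(y')-\lambda(y).
\]
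Thus at most $4|\Gamma_{y'}|+|\lambda(y)-\lambda(y')|$ crossing pairs join the columns $y$ and $y'$.

Each site of $\Sigma$ over $W$ is within distance $1$ of a crossing pair that lies over $W^+$. Each
column of $W^+\setminus W$ carries one site of $\Sigma$. Therefore $|\Sigma_W|\le c(d)\,s(W)$.

It remains to bound $s(B)$. Since $\tilde\lambda$ has finite support, its total variation along a
line parallel to $e_i$ is twice its total decrease along that line. By~\eqref{descent2}, it follows
that $s(B)\le(2d+1)\kappa(B)$.
\end{proof}

The \emph{shape} of a wall $W$ is the triple $(W,\Sigma_W,\Gamma\cap(W\times\Z))$, taken modulo
translations in time. The \emph{code} of $\cA$, relative to $Z$, is the set of shapes of the walls
in $B$.

\begin{lemma}
\label{codes}
The code determines $B$, the sets $\Gamma_x$ for $x\in B\cup Z$, all the $\lambda_D$, and
$\kappa(B)$. Every $t\in\Gamma_x$ with $x\in B\cup Z$ satisfies $|t|\le C_0\kappa(B)$. Moreover,
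there is $C_1=C_1(d)\ge1$ such that
\begin{equation}
\label{entropy}
\sum_{\text{\rm codes}}C_1^{-\kappa(B)}\le2^{|Z|},
\end{equation}
where the sum runs over the distinct codes of regular enclosures.
\end{lemma}

\begin{proof}
The code clearly determines $B$. The unbounded component of $\Z^d\setminus B$ has $\lambda_D=0$.
Suppose that $\lambda_D$ is known and that $W\subseteq B$ is adjacent to $D$. The only site of
$\Sigma_W$ over a column of $D\cap W^+$ is at time $\lambda_D$. This fixes the position of
$\Sigma_W$ in time, and hence $\lambda_{D'}$ for every component $D'$ adjacent to $W$.

Every wall in $B$ and every component is reached by a chain of such steps that uses each wall at
most once. Since $\Sigma_W$ is connected, its extent in time is at most $|\Sigma_W|$. Together with
Lemmas~\ref{levels} and~\ref{size}, this proves the first two claims.

If the hull of $W$ contains $z$, then $W$ meets both rays $\{z\pm je_1\colon j\ge0\}$. So it
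contains some $z+je_1$ with $0\le j\le|W|\le|\Sigma_W|$. By the standard exponential bound on the
number of connected sets, there are at most $c^{\,q}$ such shapes with $|\Sigma_W|=q$, where
$c=c(d)$. Choose $\theta\in(0,1)$ with $\sum_{q\ge1}(c\theta)^q\le\log2$. Then
\[
\sum_{\text{codes}}\ \prod_{W\subseteq B}\theta^{|\Sigma_W|}
\le\prod_{z\in Z}\exp\Big(\sum_{q\ge1}(c\theta)^q\Big)\le2^{|Z|}.
\]
By Lemma~\ref{size}, this gives~\eqref{entropy} with $C_1:=\theta^{-C_0}$.
\end{proof}

\subsection{Proof of Proposition~\ref{rigid}}
\label{S2.3}

For a code $\mathfrak c$, let $E_{\mathfrak c}$ be the event that some regular sealed enclosure has
code $\mathfrak c$. The next lemma removes all walls in $B$ at once.

\begin{lemma}
\label{flatten}
If $\Lambda$ is a cube, then $\PP(E_{\mathfrak c})\le\eps^{\kappa(B)}\,\PP(\cF_\Lambda)$.
\end{lemma}

\begin{proof}
Let $G$ be the event that there is an enclosure whose front equals $B\times\{0\}$ over $B$ and is
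$\Lambda$-closed elsewhere. This event depends only on the columns outside $B$. If $G$ occurs and
$(B\cap\Lambda)\times\{0\}$ is closed, then $\cF_\Lambda$ occurs. Hence
\begin{equation}
\label{G}
\eps^{|B\cap\Lambda|}\,\PP(G)\le\PP(\cF_\Lambda).
\end{equation}

Let $\Theta$ translate the configuration over each component $D$ of $\Z^d\setminus B$ by
$-\lambda_D$ in time. This map depends only on $\mathfrak c$ and preserves the product measure on
the columns outside $B$. By Lemma~\ref{levels}, it moves no column outside $\Lambda$.

Let $\omega\in E_{\mathfrak c}$, with enclosure $\cA$. Define an enclosure $\cA'$ by
\[
\cA'_x:=\cA_x-\lambda_D\quad(x\in D),\qquad\cA'_x:=(-\infty,-1]\quad(x\in B).
\]
If $x$ is in $B$ or adjacent to $B$, then $\cA'_y=(-\infty,-1]$ for all $y$ with $|y-x|\le1$, by
Lemma~\ref{levels}. So $\Gamma'_x=\{0\}$ for such $x$. If $x\in D$ is not adjacent to $B$, then $x$
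and all its neighbours are translated by the same amount. Thus $\Gamma'_x=\Gamma_x-\lambda_D$ for
all $x\in D$, and therefore $\Theta\omega\in G$.

In addition, the code prescribes $|B\cap\Lambda|+\kappa(B)$ sites of $\Gamma$ that lie over $B$ and
outside $\Lambda^c\times\{0\}$. These sites are closed in $\omega$. By independence,
\[
\PP(E_{\mathfrak c})\le\eps^{|B\cap\Lambda|+\kappa(B)}\,\PP(G),
\]
and~\eqref{G} completes the proof.
\end{proof}

Put $C:=4C_1$, and choose $\eps_1$ such that $C\eps_1<e^{-C_0}$. If $\Lambda$ is a cube and
$\eps\le\eps_1$, then Lemma~\ref{flatten} and~\eqref{entropy} give, for all $r\ge0$,
\begin{equation}
\label{peierls}
\PP\big(\text{some regular sealed enclosure has }\kappa(B)\ge r\big)
\le2^{|Z|}(C_1\eps)^r\,\PP(\cF_\Lambda).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{rigid}]
In each part we use the enclosure provided by Lemma~\ref{exist}.

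(i) Take $Z=\Lambda$. A code prescribes $|\Lambda|+\kappa(B)$ sites of $\Gamma$ that lie over
$B\cup\Lambda$ and outside $\Lambda^c\times\{0\}$. All of them are closed on $E_{\mathfrak c}$.
By~\eqref{entropy},
\[
\PP(\cF_\Lambda)\le\sum_{\text{codes}}\eps^{|\Lambda|+\kappa(B)}\le(2\eps)^{|\Lambda|}.
\]
The case $\Lambda=\{0\}$ gives $\PP(0\in\zeta_0)\ge1-2\eps>0$. By ergodicity of the time shift, it
follows that $\tau(x)>-\infty$ almost surely.

(ii) Take $Z=\{x\}$. Since $\tau(x)+1\in\Gamma_x$, Lemma~\ref{codes} gives
$|\tau(x)+1|\le C_0\kappa(B)$. Now apply~\eqref{peierls} with $r=H/C_0$.

(iii) Let $Z$ consist of $Q$ and the points $y_j$, so that $|Z|\le2|Q|$. On the event in question
we have $\tau\le-1$ on $\Lambda$, and every site of $Q\times\{0\}$ has an alive parent. Therefore
$Q\times\{0\}\subseteq\Gamma$. Moreover, $\lambda(y_j)\le\tau(y_j)+1\le-k$. We claim that
\begin{equation}
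\label{segment}
\kappa(B\cap L_j)\ge|Q\cap L_j|\qquad\text{for every }j .
\end{equation}
If every $x\in Q\cap L_j$ has $\kappa(x)\ge1$, then these columns are marked and not flat. So they
belong to $B$, and~\eqref{segment} holds. Otherwise some $x\in Q\cap L_j$ has $\kappa(x)=0$, and
then $\lambda(x)=0$ by~\eqref{simple}. Both $x$ and $y_j$ are marked, so
$\tilde\lambda(x)-\tilde\lambda(y_j)\ge k$. Summing~\eqref{descent2} from $x$ to $y_j$ gives
$\kappa(B\cap L_j)\ge k$, and~\eqref{segment} holds again.

The segments are disjoint and cover $Q$, so $\kappa(B)\ge|Q|$. Now apply~\eqref{peierls} with
$r=|Q|$.
\end{proof}

\subsection{Proof of Proposition~\ref{repel}}
\label{S2.4}

The following lemma attaches new alive sites to a history without changing the rest of it. It will
be used again in Section~\ref{S3}.

\begin{lemma}
\label{graft}
{\rm (a)} Let $T$ be a finite set of sites, each of which has a parent that is alive or belongs to
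$T$. Open all sites of $T$, and close every child of a site of $T$ that is neither alive nor in
$T$. The new set of alive sites is the union of the old one and $T$.\\
{\rm (b)} Let $U$ be a fixed finite set of sites, and let $E,E'$ be events. Suppose that every
configuration in $E$ is turned into a configuration in $E'$ by the operation in {\rm (a)}, for some
$T\subseteq U$. Then $\PP(E')\ge\eps^{(|\cN|+1)|U|}\,\PP(E)$.
\end{lemma}

\begin{proof}
(a) Alive sites stay alive, because none of them is closed by the operation. The sites of $T$
become alive, by induction on time. Conversely, take an open path from $t=-\infty$ in the new
configuration. Its early sites are unchanged, so they were alive. Any child of a formerly alive
site or of a site of $T$, if it is open in the new configuration, was itself alive or belongs to
$T$. So the whole path consists of such sites.

(b) Only $U$ and the children of its sites can be changed, which is at most $(|\cN|+1)|U|$ sites.
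Condition on all other sites. Each assignment of states to the remaining ones has probability at
least $\eps^{(|\cN|+1)|U|}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{repel}]
For $S\subseteq\Lambda$, let $E_S$ be the event that $\zeta_0\cap\Lambda=\emptyset$ and
$\tau(x)\ge-k$ for all $x\in S$. On $E_S$, apply Lemma~\ref{graft} with
$T=\{(x,t)\colon x\in S,\ \tau(x)<t\le0\}$. The result satisfies $\zeta_0\cap\Lambda=S$, so
\[
\nu_\Lambda(S)\ge\eps^{(|\cN|+1)k|S|}\,\PP(E_S).
\]
If $\zeta_0\cap\Lambda=S$ and all children of $S\times\{0\}$ are closed, then $\cF_\Lambda$ occurs.
These events are disjoint for different $S$. Hence
\[
\PP(\cF_\Lambda)\ge\sum_{S\subseteq\Lambda}\eps^{|\cN||S|}\,\nu_\Lambda(S)
\ge\sum_{S\subseteq\Lambda}\delta^{|S|}\,\PP(E_S)
=\EE\big[\one\{\zeta_0\cap\Lambda=\emptyset\}(1+\delta)^R\big].\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{S3}

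In Section~\ref{S3.1} we construct an island that can be grown site by site so that each new site
sees $\xi_u$ around it. Sections~\ref{S3.2} and~\ref{S3.3} estimate the effect of this growth in a
thin and in a huge vacant region, respectively.

Put $K:=2C$ and $\eps_0:=\min\{\eps_1,1/9,1/(4K)\}$. Fix $\eps\le\eps_0$, $u$ and $m$. Below,
$n\to\infty$, and the constants in $O(\cdot)$ may depend on $d,\eps,u,m$.

\subsection{Growing a pyramid}
\label{S3.1}

By rational approximation there is a linear map $\phi\colon\Z^d\to\Z$ such that $\phi(z)$ is
non-zero and has the sign of $u\cdot z$ for all $z\in\Delta_m\setminus\{0\}$. Put
$b:=\max_{\Delta_m}|\phi|$. Define the \emph{base} and the \emph{pyramid} by
\[
S:=\{y\in\Delta_n\colon-b\le\phi(y)\le0\},
\qquad
P:=\{y\in\Z^d\colon\phi(y)>0,\ |y|+m\phi(y)\le n\},
\]
and write $v:=|P|$. The set $P$ consists of the lattice points in the $n$-fold dilate of a fixed
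bounded convex set with non-empty interior. Hence
\begin{equation}
\label{volumes}
\liminf_{n\to\infty}\frac v{n^d}>0,\qquad|S|=O(n^{d-1}),\qquad
|(P+\Delta_m)\setminus P|=O(n^{d-1}).
\end{equation}
Note also that $P+\Delta_m\subseteq\Delta_n$.

\begin{lemma}
\label{grow}
Start from $S$, and add the points of $P$ one at a time in non-decreasing order of $\phi$. Just
before $y$ is added, the current set agrees with $y+\xi_u$ on $y+\Delta_m$.
\end{lemma}

\begin{proof}
Let $z\in\Delta_m\setminus\{0\}$. If $u\cdot z>0$, then $\phi(y+z)>\phi(y)$, so $y+z$ is absent.
If $u\cdot z<0$, then
\[
-b\le\phi(y+z)\le\phi(y)-1,\qquad|y+z|\le n-m(\phi(y)-1).
\]
So $y+z$ is either in $S$, or is a point of $P$ that has already been added.
\end{proof}

By translation invariance, each addition multiplies the probability of the pattern by a factor
between $\underline g_m(\xi_u)$ and $\overline g_m(\xi_u)$. This holds in any finite volume that
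contains $P+\Delta_m$, whatever the pattern outside $P+\Delta_m$.

\subsection{Part (i): Recent extinction}
\label{S3.2}

Take $\Lambda=P+\Delta_m$ and $S'=S\cap\Lambda$. By Lemma~\ref{grow} and
Proposition~\ref{rigid}(i),
\[
\nu_\Lambda(S'\cup P)\le\overline g_m(\xi_u)^v\,\nu_\Lambda(S')
\le\overline g_m(\xi_u)^v\,\PP(\zeta_0\cap P=\emptyset)
\le\big(2\eps\,\overline g_m(\xi_u)\big)^v .
\]
On the other hand, Harris' inequality gives
$\PP(\Lambda\subseteq\zeta_{-1})\ge(1-2\eps)^{|\Lambda|}$. By~\eqref{onestep},
\[
\nu_\Lambda(S'\cup P)\ge(1-2\eps)^{|\Lambda|}\,(1-\eps)^v\,\eps^{|\Lambda\setminus P|}.
\]
Take $v$-th roots and let $n\to\infty$. By~\eqref{volumes},
\[
\overline g_m(\xi_u)\ge\frac{(1-2\eps)(1-\eps)}{2\eps}\ge\frac1{3\eps}.
\]
This proves part (i).

\subsection{Part (ii): Remote extinction}
\label{S3.3}

We place many islands, very far apart, in a vacant cube. Their bases can be created cheaply, while
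the pattern with completed pyramids is not much more likely than extinction. The proof has four
steps.

\medskip\noindent
{\bf Step A:} \emph{Choice of scales.}
Put $k:=2n+1$, and let $\delta$ be as in Proposition~\ref{repel}. Let $J$ and $H$ be the smallest
positive integers such that, with $\ell:=n+Jk$,
\begin{equation}
\label{scales}
(1+\delta)^{\eps J}\ge\eps^{-v},\qquad2e^{-H}|\Delta_\ell|\le\tfrac14 .
\end{equation}
Since $\log(1/\delta)=O(n)$, we have $\log J=O(n)$ and $H=O(n)$. Put
\[
r:=\lceil n^{2/3}\rceil,\qquad t_1:=H+2dn+dr .
\]

Let $\Lambda$ be a cube made up of $M$ disjoint \emph{cells} $c_i+\Delta_\ell$, $1\le i\le M$.
Choose $M$ so large that at most $M/2$ columns of $\Lambda$ are within distance $t_1$ of
$\Lambda^c$. This is possible because, for fixed $n$, the number of such columns grows like
$M^{1-1/d}$. For $I\subseteq\{1,\dots,M\}$, write
\[
S_I:=\bigcup_{i\in I}(c_i+S),\qquad P_I:=\bigcup_{i\in I}(c_i+P).
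\]

\medskip\noindent
{\bf Step B:} \emph{Lower bound for the bases.}
We show that there is a set $I$ with $|I|\ge M/2$ and
\begin{equation}
\label{lower}
\nu_\Lambda(S_I)\ge\exp\big(-O(n^{d-1/3})\,M\big)\,\PP(\cF_\Lambda).
\end{equation}

First we build a small family of paths that feeds $S$ from the corner $o:=(-n,\dots,-n)$. Cut
$\Delta_n$ into $O((n/r)^d)$ boxes with sides at most $r$. Using only the steps
$0,e_1,\dots,e_d$, join $(o,H)$ to the lowest corner of each box by a forward path of $2dn$ steps.
Continue from there to each point of $S$ in that box by a forward path of $dr$ steps. Let $U$ be
the union of all these paths and of $\{o\}\times[-H,H]$. The section of $U$ at time $t_1$ is $S$.
Since $d\ge2$,
\begin{equation}
\label{tree}
|U|=O\big(n+n(n/r)^d+rn^{d-1}\big)=O(n^{d-1/3}).
\end{equation}

By Proposition~\ref{rigid}(ii) and~\eqref{scales}, given $\cF_\Lambda$ the expected number of
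$x\in\Lambda$ with $|\tau(x)|>H$ is at most $M/4$. With conditional probability at least $\frac12$
this number is at most $M/2$. By the pigeonhole principle, there are a set $I$ with $|I|\ge M/2$
and an event $E$ with $\PP(E)\ge2^{-M-1}\PP(\cF_\Lambda)$ on which
\begin{itemize}
\item $|\tau(c_i+o)|\le H$ for all $i\in I$, and
\item at most $M/2$ columns of $\Lambda$ have $\tau>H$.
\end{itemize}
If $x\in\zeta_{t_1}\cap\Lambda$ is at distance more than $t_1$ from $\Lambda^c$, then $(x,t_1)$ is
$\Lambda$-alive, and so $\tau(x)>H$. Hence $|\zeta_{t_1}\cap\Lambda|\le M$ on $E$.

On $E$, apply Lemma~\ref{graft} to the union over $i\in I$ of the sites of $(c_i,0)+U$ whose time
exceeds $\tau(c_i+o)$. This is allowed because the site $(c_i+o,\tau(c_i+o))$ is alive. We obtain
\begin{equation}
\label{fed}
\PP\big(S_I\subseteq\zeta_{t_1},\ |\zeta_{t_1}\cap\Lambda|\le(|S|+1)M\big)
\ge\eps^{(|\cN|+1)|U|M}\,2^{-M-1}\,\PP(\cF_\Lambda).
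\end{equation}
By stationarity, the same bound holds with $\zeta_{-1}$ in place of $\zeta_{t_1}$. On the
corresponding event we have $S_I\subseteq Y$. Counting separately the columns next to $\Lambda^c$,
we also have $|Y\cap\Lambda|\le|\cN|(|S|+2)M$. So~\eqref{onestep} bounds $\nu_\Lambda(S_I)$ from
below by $\eps^{|\cN|(|S|+2)M}$ times the right-hand side of~\eqref{fed}. Together
with~\eqref{volumes} and~\eqref{tree}, this proves~\eqref{lower}.

\medskip\noindent
{\bf Step C:} \emph{Upper bound for the pyramids.}
We show that, for the same set $I$,
\begin{equation}
\label{upper}
\nu_\Lambda(S_I\cup P_I)\le2\Big[(J+1)\,\eps^{-|S|}\,K^v\Big]^{|I|}\,\PP(\cF_\Lambda).
\end{equation}
Let $E':=\{\zeta_0\cap\Lambda=\emptyset,\ P_I\subseteq Y\}$. Given $\zeta_{-1}$, the event
$\{\zeta_0\cap\Lambda=\emptyset\}$ has probability $\eps^{|Y\cap\Lambda|}$. So~\eqref{onestep}
gives
\begin{equation}
\label{close}
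\nu_\Lambda(S_I\cup P_I)\le\eps^{-(|S|+v)|I|}\,\PP(E').
\end{equation}

The $J$ translates $c_i+P+jke_1$, $1\le j\le J$, are disjoint subsets of the $i$-th cell. Call
$i\in I$ \emph{recent} if each of them contains a column with $\tau\ge-k$.

Suppose first that more than $\eps|I|$ indices are recent. Then $R\ge\eps J|I|$. By
Proposition~\ref{repel} and~\eqref{scales}, this part of $E'$ has probability at most
\begin{equation}
\label{case1}
\eps^{v|I|}\,\PP(\cF_\Lambda).
\end{equation}

Otherwise there are a set $I'\subseteq I$ with $|I'|\ge(1-\eps)|I|$ and numbers
$j_i\in\{1,\dots,J\}$, $i\in I'$, such that $\tau<-k$ on all of $c_i+P+j_ike_1$. There are at most
$(J+1)^{|I|}$ choices for these data. Fix one of them. For each $i\in I'$ and each line parallel to
$e_1$ that meets $c_i+P$, let $x$ be the first point of $c_i+P$ on that line, and take the segment
from $x$ to $x+j_ike_1$. These segments stay in their own cells, are disjoint and cover $P_{I'}$.
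Each contains at most $k$ points of $P_{I'}$ and ends in a column with $\tau<-k$. So
Proposition~\ref{rigid}(iii) applies with $Q=P_{I'}$. This part of $E'$ therefore has probability
at most
\begin{equation}
\label{case2}
(J+1)^{|I|}\,(C\eps)^{(1-\eps)v|I|}\,\PP(\cF_\Lambda)
\le(J+1)^{|I|}\,(K\eps)^{v|I|}\,\PP(\cF_\Lambda),
\end{equation}
where we used $C\ge1$, $C\eps<1$ and $\eps^{-\eps}\le2$. Adding~\eqref{case1} and~\eqref{case2},
and inserting the sum into~\eqref{close}, we obtain~\eqref{upper}.

\medskip\noindent
{\bf Step D:} \emph{Conclusion.}
Apply Lemma~\ref{grow} in each cell with $i\in I$ in turn. This gives
\[
\nu_\Lambda(S_I\cup P_I)\ge\underline g_m(\xi_u)^{v|I|}\,\nu_\Lambda(S_I).
\]
Insert~\eqref{lower} and~\eqref{upper}, cancel the factor $\PP(\cF_\Lambda)>0$, and use
$M\le2|I|$. We find
\[
\underline g_m(\xi_u)^{v}\le K^v\exp\big(O(n^{d-1/3})\big).
\]
Take $v$-th roots and let $n\to\infty$. By~\eqref{volumes}, $\underline g_m(\xi_u)\le K$. This
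proves part (ii), and with it Theorem~\ref{main}. \qed

\end{document}
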